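\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\li}{li}

\begin{document}

\title[The optimal error term in the prime number theorem]{The optimal error term in the prime number theorem from a zero-free region and a zero-density estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the error term in the prime number theorem in terms of an arbitrary zero-free region and a zero-density estimate, for the rational primes and for Beurling primes. The width of the region may tend to a positive limit, a case excluded by the theorems of Johnston and Broucke. For a wide class of data, we show that among Beurling systems our bound is optimal up to a constant factor. In particular, the constant $2$ in Johnston's theorem can be replaced by $B^B/(B+1)^{B+1}$, and by nothing smaller. We also prove a log-free zero-density estimate for Beurling zeta-functions. It gives the error term $\exp(-\omega(x))$, with no density hypothesis, for the regions produced by Landau's method.
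\end{abstract}

\maketitle

\section{Introduction}
We measure the accuracy of the prime number theorem by
\[
\Delta_1(x)=\frac{|\pi(x)-\li(x)|}{x/\log x},\qquad \Delta_2(x)=\frac{|\theta(x)-x|}{x},\qquad \Delta_3(x)=\frac{|\psi(x)-x|}{x}.
\]
Suppose that $\zeta(s)$ has no zeros $\rho=\beta+i\gamma$ with $\beta>1-\eta(|\gamma|)$, and put
\[
f_x(t)=\eta(t)\log x+\log t,\qquad \omega(x)=\inf_{t\geq3}f_x(t).
\]
Sharpening work of Ingham \cite{Ing32}, Pintz \cite{Pintz} proved that $\Delta_i(x)\ll_\varepsilon\exp(-(1-\varepsilon)\omega(x))$. Johnston \cite{Joh} raised the following question.

\begin{question}\label{quest}
Does the zero-free region $\eta$ imply that $\Delta_i(x)\ll\exp(-\omega(x))$?
\end{question}

He assumed an estimate $N(\sigma,t)\ll t^{A(1-\sigma)^B}(\log t)^C$, that $\eta$ is continuously differentiable, that $f_x$ has a unique minimum, and that $2\log\log x\leq\omega(x)=o(\log x)$. From this he obtained
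\begin{equation}\label{joh}
\Delta_i(x)\ll\exp\left(-\omega(x)+2A\frac{\omega(x)^{B+1}}{(\log x)^B}\right)\omega(x)^C,
\end{equation}
which settles Question \ref{quest} for the classical region. Bellotti \cite{Bel} then settled it for the Vinogradov--Korobov region.

Broucke \cite{Bro} worked with Beurling primes, to which R\'ev\'esz had extended Pintz's theorem. He took $\eta(e^u)$ to be convex, of regular or slow variation, and tending to $0$. Under some technical conditions, he replaced the second term of the exponent in \eqref{joh} by $(A+\varepsilon)\eta(t_0)^B\log t_0$, where $t_0$ minimises $f_x$. He also gave examples in which a term $(1-\varepsilon)\eta(t_0)\log t_0$ is needed.

For the Riemann zeta-function the setting has since changed. OpenAI \cite{OAI} proved that there are no zeros with $\beta>7/8$, and this was refined to $0.87488\ldots$ by Xu and Sang \cite{XS} and by Liu \cite{Liu}. So for the rational primes, the only regions still at issue have a positive limit $\eta_\infty$. The theorems of Johnston, Bellotti and Broucke do not apply to them. Pintz's theorem gives only $x^{-\eta_\infty+\varepsilon}$, and Grosswald's \cite{Gro} gives $x^{-\eta_\infty}$. Neither sees the shape of $\eta$. For Beurling primes thin regions remain important too, since even the classical region can be sharp \cite{DMV}.

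We treat all of these cases together, and determine the loss against $\exp(-\omega(x))$ up to a bounded factor. We do not enlarge any zero-free region. For the rational primes, Question \ref{quest} remains open here in one case, described in Corollary \ref{zetacor}. That case is empty under the Riemann hypothesis, a proof of which is announced in \cite{ERH}. We have not verified that preprint, and our proofs use neither it nor \cite{OAI}.

\section{Statement of results}
A \emph{Beurling system} is an unbounded sequence of real ``primes'' $1<p_1\leq p_2\leq\cdots$, whose formal products are its ``integers''. The functions $\zeta,\Lambda,\pi,\theta,\psi,\Delta_i$ are defined as usual. We call the system \emph{admissible}, with abscissa $\sigma_*\in[1/2,1)$, if its Euler product converges for $\Re s>1$ and the following holds. For some $\kappa>0$, the function $\zeta(s)-\kappa/(s-1)$ is holomorphic for $\Re s>\sigma_*$, with polynomial growth in every smaller half-plane.

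The rational primes, and the prime ideals of any number field, are admissible with $\sigma_*=1/2$. Any system with $\kappa x+O(x^{\sigma_*})$ integers up to $x$ is also admissible. Only zeros with $\beta>\sigma_*$ are considered, and they are counted with multiplicity. We write
\[
t_\rho=\max(3,|\gamma|),\qquad N(\sigma,t)=\#\{\rho:\beta\geq\sigma,\ |\gamma|\leq t\}.
\]

A \emph{zero-free region} is any non-increasing function $\eta:[3,\infty)\to[0,1/2]$ with limit $\eta_\infty<1-\sigma_*$, such that $1-\beta\geq\eta(t_\rho)$ for every zero. For the rational primes, the condition on $\eta_\infty$ excludes only $\eta\equiv1/2$. In that case $\Delta_3(x)\ll\exp(-\omega(x))$ is false, by Littlewood's oscillation theorem.

Our zero-density hypothesis is that, for some $y_0>\eta_\infty$,
\begin{equation}\label{dens}
N(1-y,t)\ll D(y,t):=t^{a(y)}(\log t)^C\qquad(0\leq y\leq y_0,\ t\geq3).
\end{equation}
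Here $C\geq0$, and $a:[0,1/2]\to[0,\infty)$ is non-decreasing and Lipschitz, with $a(\eta_\infty)<1$. Put $\alpha(t)=a(\eta(t))$ and
\[
\lambda(t)=2\int_3^t\frac{\alpha(v)}{v}\,\mathrm{d}v-\alpha(t)\log t+\log\log t .
\]
This function is increasing and unbounded. We call the non-empty sets $I_k=\{t\geq3:k\leq\lambda(t)<k+1\}$, $k\in\mathbb Z$, \emph{blocks}. On each of them the density estimate is essentially constant. Define
\[
g_x(t)=e^{-f_x(t)}D(\eta(t),t),\qquad E(x)=\sum_k\ \sup_{t\in I_k}g_x(t).
\]

\begin{theorem}\label{mainthm}
If an admissible system has zero-free region $\eta$ and satisfies \eqref{dens}, then $\Delta_i(x)\ll E(x)$ for $i\in\{1,2,3\}$ as $x\to\infty$.
\end{theorem}

Implied constants may depend on the system, on $\eta$ and on \eqref{dens}. The next theorem shows that these hypotheses yield nothing better, however irregular $\eta$ is.

\begin{theorem}\label{optthm}
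Let $a(y)=Ay^B$, where $A>0$ and $B\geq1$, and let $C\geq0$. Let $\eta:[3,\infty)\to[0,1/2]$ be non-increasing and not eventually constant. Suppose that $a(\eta_\infty)<1$ and
\begin{equation}\label{wide}
\eta(t)^B\log t\gg\log\log t .
\end{equation}
Then there is an admissible system with $\sigma_*=1/2$ which has zero-free region $\eta$, satisfies \eqref{dens}, and has $\limsup\Delta_i(x)/E(x)>0$ for $i\in\{1,2,3\}$.
\end{theorem}

In terms of $\omega(x)$ alone, we obtain the sharp form of \eqref{joh}.

\begin{corollary}\label{johcor}
In Theorem \ref{mainthm}, let $\eta_\infty=0$ and $a(y)=Ay^B$ with $A>0$, $B\geq 1$. Then
\begin{equation}\label{sharp}
\Delta_i(x)\ll e^{-\omega(x)+K}(1+K)^{1/2}\omega(x)^C,\qquad K=\frac{AB^B}{(B+1)^{B+1}}\frac{\omega(x)^{B+1}}{(\log x)^B}.
\end{equation}
For every $A,B,C$ there are a region and a system for which the right side is attained, up to a constant, on a sequence of $x$ with $K\to\infty$.
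\end{corollary}

For an example with $\eta_\infty>0$, take $\eta(t)=\eta_\infty+1/(R\log t)$ for large $t$, and suppose that $q=1-a(\eta_\infty)\in(0,1)$. The blocks then have length $\asymp1$ in $\log t$, and Laplace's method gives
\[
E(x)\asymp x^{-\eta_\infty}\exp\left(-2\sqrt{(q/R)\log x}\right)(\log x)^{C/2+1/4}.
\]
For the rational primes we have the following. Its first part is essentially Grosswald's theorem.

\begin{corollary}\label{zetacor}
Let $\eta$ be a zero-free region for the Riemann zeta-function, and let $\Theta$ be the supremum of the real parts of its zeros. If $\eta_\infty<1-\Theta$, or if $\eta$ is eventually constant, then $\Delta_i(x)\ll\exp(-\omega(x))$. Otherwise $\Theta>1/2$ is not attained, and for every $q<(2\Theta-1)/(2-\Theta)$,
\[
\Delta_i(x)\ll\exp\left(-\inf_{t\geq3}\{\eta(t)\log x+q\log t\}\right).
\]
\end{corollary}

For thin regions we can dispense with \eqref{dens}. Call $(r,M)$ a \emph{growth pair at height $T$} if $0<r\leq(1-\sigma_*)/2$, $M\geq1/r$, and
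\[
|\zeta(s)-\kappa/(s-1)|\leq M\qquad(\Re s\geq1-r,\ |\Im s|\leq3T).
\]
Let $\nu(T)$ be the supremum of $r/\log M$ over such pairs. Up to a constant, this is the width of the zero-free region given by Landau's method.

\begin{theorem}\label{logfree}
For every admissible system there are $c_0,c_1>0$ such that, for every growth pair $(r,M)$ at any height $T\geq3$,
\begin{equation}\label{lf}
N(1-y,T)\ll M^{c_1y/r}\qquad(0\leq y\leq c_0r).
\end{equation}
If $\eta$ is a zero-free region with $\eta_\infty=0$ and $\eta(t)\ll\nu(t^4)$, then $\Delta_i(x)\ll\exp(-\omega(x))$.
\end{theorem}

We may always take $r$ fixed and $M=T^{O(1)}$. So \eqref{dens} always holds near $y=0$ with $a(y)=Ay$ and $C=0$, and $\nu(T)\gg1/\log T$. By comparison, the bound for general systems in \cite{Bro} carries a factor $\omega(x)^9$, even for the classical region.

If $\zeta(\sigma+it)\ll|t|^{b\max(0,1-\sigma)^B}(\log|t|)^{O(1)}$, we may take $r=(\log\log T/\log T)^{1/B}$. This gives $\nu(T)\gg(\log T)^{-1/B}(\log\log T)^{1/B-1}$. The case $B=3/2$ extends Bellotti's theorem to every system with such a bound.

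Without information on growth, the classical region is exactly the limit.

\begin{theorem}\label{iff}
Let $\eta:[3,\infty)\to[0,1/2]$ be non-increasing and not eventually constant, with $\eta(e^u)$ convex for large $u$. Then $\Delta_i(x)\ll\exp(-\omega(x))$ holds for every admissible system with zero-free region $\eta$ if and only if $\eta(t)\ll1/\log t$.
\end{theorem}

\section{Preliminary lemmas}
Throughout, $L=\log x$, $u=\log t$ and $\omega=\omega(x)$. Directly from the definition,
\begin{equation}\label{om}
\omega=(\eta_\infty+o(1))L .
\end{equation}
For $t_1<t_2$ write $u_j=\log t_j$ and $\alpha_j=\alpha(t_j)$. Since $\alpha$ is non-increasing,
\begin{equation}\label{lam}
(u_2-u_1)\alpha_2\leq\lambda(t_2)-\lambda(t_1)-u_1(\alpha_1-\alpha_2)-\log\frac{u_2}{u_1}\leq2(u_2-u_1)\alpha_1 .
\end{equation}
Also $\lambda(t)\ll\log t$, so only $O(\log t)$ blocks meet $[3,t]$.

We begin with a standard explicit formula.

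\begin{lemma}\label{expl}
Fix an admissible system and $b\in(\sigma_*,1)$. Then
\begin{equation}\label{ef}
\int_x^{x+1}(\psi(\xi)-\xi)\,\mathrm{d}\xi=-\sum_{\beta\geq b}\int_x^{x+1}\frac{\xi^\rho}{\rho}\,\mathrm{d}\xi+O(x^bL^2).
\end{equation}
Moreover $\Delta_i(x)\ll R_b(x)$ and $\Delta_i(x)=\Delta_3(x)+O(R_b(x)/L)$, where
\[
R_b(x)=\sum_{\beta\geq b}\frac{x^{\beta-1}}{t_\rho}+x^{b-1}L^2 .
\]
\end{lemma}
\begin{proof}
Fix $b_0\in(\sigma_*,b)$. We apply Jensen's formula and the Borel--Carath\'eodory theorem in discs centred at $2+it$. For $s=\sigma+it$ with $b_0\leq\sigma\leq2$, this gives
\[
\frac{\zeta'}{\zeta}(s)=\sum_\rho\frac1{s-\rho}-\frac1{s-1}+O(\log(|t|+2)),
\]
where the sum is over $O(\log(|t|+2))$ nearby zeros. As $1/|s|$ is locally integrable in the plane, the integral of $|\zeta'/\zeta|$ over $[b_0,2]\times[t,t+1]$ is $O(\log(|t|+2))$.

Let $w(s)=s^{-1}\int_x^{x+1}\xi^s\,\mathrm{d}\xi$, so that $w(s)\ll x^\sigma\min(|s|^{-1},x|s|^{-2})$. Then $\int_x^{x+1}\psi$ is the integral of $-w\zeta'/(2\pi i\zeta)$ over $\Re s=2$. By averaging, there is a line $\Re s=b'\in(b_0,b)$ on which $\int|w\zeta'/\zeta|\ll x^bL^2$. We move to this line, along horizontal segments also chosen by averaging. The zeros with $b'<\beta<b$ contribute $O(x^bL^2)$, and \eqref{ef} follows.

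Since $\psi$ is monotone, \eqref{ef} at $x$ and $x-1$ gives $\Delta_3\ll R_b$. As $b>1/2$, we have $\psi(x)-\theta(x)\ll x^b$, and $R_b(\xi)\leq(x/\xi)^{1/2}R_b(x)$ for $3\leq\xi\leq x$. Partial summation now gives $\pi(x)-\li(x)=(\theta(x)-x)/L+O(xR_b(x)/L^2)$.
\end{proof}

For a bounded interval $I\subset[3,\infty)$, put $D(I)=D(\sup_I\eta,\sup I)$.

\begin{lemma}\label{part}
Assume \eqref{dens} with $y_0<1-\sigma_*$ and $a(y_0)<1$. There is $\delta>0$ such that
\[
\Delta_i(x)\ll\sum_I D(I)\sup_{t\in I}e^{-f_x(t)}+x^{-\eta_\infty-\delta}+x^{-y_0}L^2,
\]
uniformly over all zero-free regions $\eta$ and all partitions of $[3,\infty)$ into bounded intervals $I$.
\end{lemma}
\begin{proof}
We bound $R_b(x)$ with $b=1-y_0$. Choose $c>0$ so that $ca(y)$ has Lipschitz constant at most $1/2$. By \eqref{dens}, the zeros with $t_\rho>x^c$ contribute $O(x^{-\eta_\infty-\delta})$, where $\delta=c(1-a(y_0))/2$.

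Now fix $I$ and let $m=\inf_If_x$. For a zero with $t_\rho\in I\cap[3,x^c]$ put
\[
v(\rho)=(1-\beta)L+\log t_\rho-m\geq0 .
\]
Since $m\leq f_x(t_\rho)$, the inequality $v(\rho)\leq v$ forces $1-\beta\leq\sup_I\eta+v/L$. By \eqref{dens} and the choice of $c$, there are $O(D(I)e^{v/2})$ such zeros with $\beta\geq b$. Each zero contributes $e^{-m-v(\rho)}$, so the total for $I$ is $O(D(I)e^{-m})$.
\end{proof}

We quote two further results. The first is a weak form of Tur\'an's second main theorem.

\begin{lemma}[{See \cite[Chapter 5]{Mon}}]\label{turan}
Let $z_1,\dots,z_n\in\mathbb C$ and let $m\geq n$ be an integer. There is an integer $h\in[m+1,2m]$ with $|\sum_jz_j^h|\geq(\max_j|z_j|/50)^h$.
\end{lemma}

\begin{lemma}[Broucke and Vindas \cite{BV}]\label{disc}
Let $P$ be continuous, non-decreasing and unbounded, with $P(1)=0$ and $P(x)\ll x/\log x$. There is a Beurling system such that, for all $x\geq1$ and real $t$,
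\[
\sum_{p\leq x}p^{-it}-\int_1^x\xi^{-it}\,\mathrm{d}P(\xi)\ll\sqrt x+\sqrt{\frac{x\log(|t|+1)}{\log(x+1)}} .
\]
\end{lemma}

\section{Proof of Theorem \ref{mainthm} and its corollaries}
\begin{proof}[Proof of Theorem \ref{mainthm}]
Decrease $y_0>\eta_\infty$ so that Lemma \ref{part} applies. Let $t_1<t_2$ lie in one block. By \eqref{lam}, each of $(u_2-u_1)\alpha_2$, $u_1(\alpha_1-\alpha_2)$ and $\log(u_2/u_1)$ is at most $1$. Hence
\[
u_2\alpha_1-u_1\alpha_2=(u_2-u_1)\alpha_2+u_2(\alpha_1-\alpha_2)\leq1+e,
\]
and so $D(\eta(t_1),t_2)\ll D(\eta(t_2),t_1)$. It follows that $D(I_k)\ll D(\eta(t),t)$ for every $t\in I_k$. For the partition into blocks, the sum in Lemma \ref{part} is therefore $O(E(x))$. The other two terms are $O(e^{-\omega})$ by \eqref{om}, and $e^{-\omega}\leq E(x)$.
\end{proof}

\begin{proof}[Proof of \eqref{sharp}]
The function $\tilde\eta(t)=\max(0,(\omega-u)/L)$ is at most $\eta(t)$, so it is a zero-free region. It depends on $x$, which Lemma \ref{part} permits. Note that $\tilde\eta(t)L+u=\max(\omega,u)$.

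Cut the range $u\geq\omega$ into unit intervals. Since $a(0)=0$, these contribute $O(\omega^Ce^{-\omega})$. Cut $0\leq u<\omega$ into $J=\lceil1+K\rceil$ equal parts. On $[0,1]$, the function $v(1-v)^B$ has a unique and non-degenerate maximum $B^B/(B+1)^{B+1}$, at $v_0=1/(B+1)$. So the part starting at $u=v\omega$ satisfies
\[
\log\frac{D(I)}{\omega^C}\leq A\frac{\omega^{B+1}}{L^B}\left(v+\frac1J\right)(1-v)^B\leq K-cK(v-v_0)^2+O(1)
\]
for some $c>0$. Summing over $v=0,1/J,2/J,\dots$ gives \eqref{sharp}.
\end{proof}

The sharpness assertion of Corollary \ref{johcor} is proved in Section \ref{optsect}.

\begin{proof}[Proof of Corollary \ref{zetacor}]
Ingham \cite{Ing40} proved \eqref{dens} with $a(y)=3y/(1+y)$ and $C=5$, for all $y\leq1/2$. So $\sum_{\beta\geq b}1/t_\rho$ converges for $b\in(1/2,1-\eta_\infty)$, and Lemma \ref{expl} gives $\Delta_i\ll x^{\Theta-1}+x^{b-1}L^2$. As $\eta_\infty\leq1-\Theta$, the first assertion follows.

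In the remaining case, $\eta(t)>\eta_\infty=1-\Theta$ for all $t$, so $\Theta>1/2$ is not attained. The condition on $q$ says that $q<1-a(\eta_\infty)$. Hence, for some $\delta>0$,
\[
E(x)\ll\sup_t\left(x^{-\eta(t)}t^{-q}\right)\sum_k\sup_{I_k}t^{-\delta}.
\]
The last sum converges because $\lambda(t)\ll\log t$.
\end{proof}

\section{Proof of Theorem \ref{logfree}}
We detect zeros by power sums, following Gallagher \cite{Gal} and Bombieri \cite{Bom}. We count them by duality with a Selberg sieve majorant, a device used for automorphic $L$-functions by Soundararajan and Thorner \cite{ST}. The point is that both steps need only the pair $(r,M)$.

\begin{proof}[Proof of \eqref{lf}]
Put $\mathcal L=r^{-1}\log M$. After replacing $M$ by $M^{1/c_0}$, we have $1/\mathcal L\leq c_0r$. By monotonicity we may then assume that $Y:=y\mathcal L\geq1$. We must show that $N(1-y,T)\leq e^{O(Y)}$. Let $m=\lceil c_2Y\rceil$, where the constant $c_2$ is large and $c_0$ is small.

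\emph{Local estimates.} Let $|t|\leq T$ and $s_0=1+r/8+it$. The function $\zeta(s)(s-1)/(s-1+2r)$ is $O(M)$ for $|s-s_0|\leq r$. At $s_0$ its modulus is $\gg1/\zeta(1+r/8)\gg1/M$. By Jensen's formula and Landau's lemma \cite[\S3.9]{Tit},
\begin{equation}\label{loc}
\frac{\zeta'}{\zeta}(s)+\frac1{s-1}=\sum_{|\rho-s_0|\leq r/2}\frac1{s-\rho}+O(\mathcal L)\qquad(|s-1-it|\leq r/8),
\end{equation}
and the sum has $O(r\mathcal L)$ terms. For $w\leq r/8$, take real parts at $s=1+w+it$, where $\zeta'/\zeta\ll1/w$. We conclude that, for every $w\geq1/\mathcal L$, only $O(w\mathcal L)$ terms of the sum have $|\rho-1-it|\leq w$. In particular, we may discard the $O(Y)$ zeros with $\beta\geq1-y$ and $|\gamma|\leq200y$.

\emph{Detecting a zero.} Let $t$ be the ordinate of one of the remaining zeros, and let $s=1+y+it$. Differentiate \eqref{loc} $k$ times, using Cauchy's estimate on a disc of radius $r/16$. With $j_k(v)=e^{-v}v^k/k!$, we obtain
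\[
-y\sum_n\frac{\Lambda(n)}{n^{1+it}}j_k(y\log n)=\sum_{|s-\rho|\leq200y}\left(\frac y{s-\rho}\right)^{k+1}+O(Y200^{-k}).
\]
Here the more distant zeros were summed dyadically. The sum on the right has $O(Y)$ terms, one of which has $|y/(s-\rho)|\geq1/2$. By Lemma \ref{turan}, the left side has modulus $\gg100^{-k}$ for some $k\in[m,2m)$.

Let $X=\exp(k/(1000y))$. Our choice of $c_0$ and $c_2$ ensures that
\begin{equation}\label{X}
X^{r/2}\geq\max(M^9,10^{6k}).
\end{equation}
For $v\leq k/1000$ we have $j_k(v)\leq300^{-k}e^{-v}$. So the terms $n<X$ contribute $O(300^{-k})$. The higher prime powers $n\geq X$ contribute $O(X^{-1/3})$. Therefore
\begin{equation}\label{det}
\left|y\sum_{p\geq X}\frac{\log p}{p^{1+it}}j_k(y\log p)\right|\gg100^{-k}.
\end{equation}

\emph{Counting.} Suppose that $t_1,\dots,t_J\in[-T,T]$ are at least $y$ apart and satisfy \eqref{det} with the same $k$. Sum these inequalities with suitable unimodular coefficients $e_h$ and apply Cauchy's inequality. Since $j_k(v)\leq2^ke^{-v/2}$ and $vj_k(v)=(k+1)j_{k+1}(v)$,
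\begin{equation}\label{cs}
J^210^{-4k}\ll5^k\sum_{p\geq X}p^{-1-y/2}\Big|\sum_he_hp^{-it_h}\Big|^2 .
\end{equation}
Let $\varrho_d$ be Selberg's weights, supported on $d\leq z=e^{\mathcal L}<X$. Their construction uses only unique factorisation. They satisfy $\varrho_1=1$ and $|\varrho_d|\leq1$, and $V(s)=\sum_{d,d'}\varrho_d\varrho_{d'}[d,d']^{-s}$ has
\[
0<V(1)\leq\Big(\sum_{n\leq z}1/n\Big)^{-1}\ll1/\mathcal L .
\]
For $\Re s\geq1-r$ we also have $|V(s)|\leq z^{4r}\zeta(1+r)^3\ll M^7$.

The function $\Phi(\xi)=\frac1{2\pi i}\int_{(y/4)}\xi^we^{w^2}\,\mathrm{d}w/w$ is a Gaussian distribution function in $\log\xi$. It is positive, and at least $1/2$ for $\xi\geq1$. So $2\Phi(n/X)(\sum_{d\mid n}\varrho_d)^2$ majorises the indicator function of the primes $p\geq X$. We insert this majorant in \eqref{cs} and expand the square. The terms that arise, with $\tau=t_h-t_{h'}$, are
\[
\frac1{2\pi i}\int_{(y/4)}(\zeta V)(1+y/2+i\tau-w)X^{-w}e^{w^2}\frac{\mathrm{d}w}w\ll\frac1{\mathcal L(y+|\tau|)}+M^9X^{-r}.
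\]
To see this bound, move to $\Re w=r$, passing the pole at $w=y/2+i\tau$. On the new line use the growth pair for $|\Im w|\leq T$, and polynomial growth beyond. By \eqref{X} and the spacing of the $t_h$,
\[
J^210^{-4k}\ll5^k\left(J\log(2J)+J^210^{-6k}\right).
\]
As $k$ is large, this gives $J\leq e^{O(Y)}$. There are $m$ values of $k$, and each point of a maximal $y$-separated set of ordinates accounts for $O(Y)$ zeros. This proves \eqref{lf}.
\end{proof}

\begin{proof}[Proof of the second assertion]
Apply \eqref{lf} with $r$ fixed and $M=T^{O(1)}$. It shows that $\sum_{\beta\geq b}t_\rho^{-1/2}$ converges for some $b<1$. The terms of $R_b(x)$ with $x^{\beta-1}/t_\rho\leq e^{-2\omega}$ are each at most $e^{-\omega}t_\rho^{-1/2}$, so they total $O(e^{-\omega})$.

Every other term is at most $e^{-\omega}$, and there are at most $N(1-y,T)$ of them, where $y=2\omega/L$ and $T=e^{2\omega}$. It remains to show that their number is bounded, and we may assume that $\omega\geq3$. From $\omega\leq f_x(e^{\omega/2})$ we get $y\leq4\eta(T^{1/4})\ll\nu(T)$. So some growth pair has $y\ll r/\log M\leq r/\log(1/r)$. Since $y\to0$, this forces $y/r\to0$. Now \eqref{lf} gives $N(1-y,T)\ll1$.
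\end{proof}

\section{Proof of Theorems \ref{optthm} and \ref{iff}}\label{optsect}
We insert zeros by multiplying $s/(s-1)$ by entire factors, and then discretise. This idea is due to Diamond, Montgomery and Vorhauer \cite{DMV}, and was adapted to general regions by Broucke \cite{Bro}. To lose only a bounded factor, we use different entire factors, whose zeros lie mostly on an exact arithmetic progression.

\begin{proposition}\label{cons}
Let $\eta:[3,\infty)\to(0,1/2]$ be non-increasing, with $\eta_\infty<1/2$. Let $x_n\to\infty$ and let $\mathcal J_n$ be disjoint finite sets. For $j\in\mathcal J_n$, let $\exp(x_{n-1})<t_j\leq x_n^{1/2}$ and $D_j\geq3$. Fix $Q\geq1$ and $\delta>0$, and put
\[
\epsilon_j=\eta(t_j),\qquad l_j=\frac{4Q\log D_j}{\epsilon_j},\qquad S_n=\sum_{j\in\mathcal J_n}D_je^{-f_{x_n}(t_j)} .
\]
Assume the following.
\begin{enumerate}
\item[(i)] Only $O(\log t)$ of the $t_j$ are at most $t$. Also $D_j\leq t_j^{1-2\delta}$ and $\sum_jD_j^{-Q}<\infty$.
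\item[(ii)] $l_j\ll\log t_j$, and $l_j\leq\log x_n$ for $j\in\mathcal J_n$.
\item[(iii)] $x_n^{-\eta(x_{n-1})}=o(e^{-\omega(x_n)})$ and $S_n\gg e^{-\omega(x_n)}$.
\end{enumerate}
Then there is an admissible system with $\sigma_*=1/2$ and zero-free region $\eta$, such that $\Delta_i(x_n)\gg S_n$ for large $n$ and
\begin{equation}\label{count}
N(1-y,t)\ll\sum_{t_j\leq t,\ \epsilon_j\leq y}D_j\big(1+l_j(y-\epsilon_j)\big)^3\qquad(y<1/2).
\end{equation}
\end{proposition}

\begin{proof}
We may discard finitely many $j$ at any stage. For $j\in\mathcal J_n$, choose $\ell_j\in[l_j,2l_j]$ with $(\log x_n)/\ell_j\in\mathbb Z$, and choose $T_j\in[2t_j,3t_j]$ with $x_n^{iT_j}=i$. By (i), a greedy choice makes the \emph{windows} $|t-T_j|\leq T_j^{1-\delta}$ disjoint.

\emph{One factor.} We drop the index $j$ for now. Let $k(z)$ be the multiple of $\prod_{m\geq1}(\sin(d_mz)/d_mz)^2$, with $d_m=m^{-3/2}/24$, that has integral $1$ over $\mathbb R$. Then $k(z)\ll\exp(|\Im z|/4-|z|^{1/2})$. Put
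\[
H=2\pi D,\qquad\phi(z)=\int_{-H}^Hk(z-v)\,\mathrm{d}v,\qquad h(z)=1-e^{-iz}\phi(z).
\]
We have $0\leq\phi\leq1$ on $\mathbb R$, so $|\phi(z)|\leq e^{|\Im z|/4}$ by Phragm\'en--Lindel\"of. Hence $h$ has no zeros with $\Im z<0$. Also
\begin{equation}\label{flat}
\phi(z)-\mathbf 1_{|\Re z|\leq H}\ll\exp\left(\tfrac14|\Im z|-\tfrac12\big||\Re z|-H\big|^{1/2}\right).
\end{equation}
For each integer $|m|\leq D-\sqrt D$, Rouch\'e's theorem gives exactly one zero $z_m$ of $h$ within distance $1$ of $2\pi m$. It satisfies $z_m-2\pi m\ll\exp(-D^{1/4})$.

By \eqref{flat}, any other zero with $\Im z\leq Y$ has $|\Re z|=H+O(\sqrt D+Y^2)$. For real $v$ we have $|h(v-i)|\gg1$. So Jensen's formula gives $O(1+Y)$ such zeros in each unit range of $\Re z$. Their total number is therefore
\begin{equation}\label{other}
O\big(\sqrt D(1+Y)^3\big).
\end{equation}

With $z=-i\ell(s-1+\epsilon-iT)$, define the entire function
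\[
F(s)=h(z)\prod_{|m|\leq D-\sqrt D}\frac{z-2\pi m}{z-z_m}.
\]
It vanishes at the points $1-\epsilon+i(T+2\pi m/\ell)$, which we call \emph{main zeros}. By \eqref{other}, it has $O(\sqrt D(1+\ell r)^3)$ further zeros with $\beta\geq1-\epsilon-r$, for each $r\geq0$. It has none with $\beta>1-\epsilon$.

At distance at least $1$ from the points $2\pi m$, the product is $1+O(D\exp(-D^{1/4}))$. Let $\Re s\geq1/2$. By the maximum principle and (ii), $F(s)\ll e^{\ell}\leq T^{O(1)}$. Outside the window, \eqref{flat} gives
\begin{equation}\label{out}
F(s)=1+O(T^{-1}+D^{-Q}).
\end{equation}

\emph{Positivity.} Let $p_0(\xi)=(1-1/\xi)/\log\xi$, so that $\log\frac s{s-1}=\int_1^\infty\xi^{-s}p_0(\xi)\,\mathrm{d}\xi$. We claim that, for $\Re s>1$,
\begin{equation}\label{pos}
\log F(s)=\int_1^\infty\xi^{-s}p(\xi)\,\mathrm{d}\xi\qquad\text{with}\quad p(\xi)\ll D^{-Q}p_0(\xi).
\end{equation}
Indeed, $\log h=-\sum_{m\geq1}e^{-imz}\phi^m/m$. By the Paley--Wiener theorem,
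\[
\phi(z)^m=\int_{-m/4}^{m/4}\Phi_m(v)e^{ivz}\,\mathrm{d}v,\qquad|\Phi_m|\leq\frac1{2\pi}\int_{\mathbb R}\phi=2D .
\]
So $\log h=\int_{3/4}^\infty w(v)e^{-ivz}\,\mathrm{d}v$ with $w\ll D$. Substituting $\xi=e^{\ell v}$ gives a density which is $\ll Dve^{-\epsilon\ell v}p_0(\xi)$. This is acceptable, as $\epsilon\ell\geq4Q\log D$ and $v\geq3/4$.

Each factor of the product has the form $(s-\rho')/(s-\rho)$ with $\Re\rho,\Re\rho'\leq1-\epsilon$. Its logarithm has density
\[
\frac{\xi^{\rho-1}-\xi^{\rho'-1}}{\log\xi}\ll|\rho-\rho'|\xi^{-\epsilon}\ll\frac{\exp(-D^{1/4})}{\epsilon\ell}\,p_0(\xi).
\]
There are $O(D)$ factors, and \eqref{pos} follows.

\emph{The system.} Put
\[
Z(s)=\frac s{s-1}\prod_jF_j(s)\overline{F_j(\bar s)} .
\]
By \eqref{out} and the disjointness of the windows, the product converges and has polynomial growth in $\Re s\geq1/2$. By \eqref{pos} and (i), after discarding finitely many $j$ we have $\log Z(s)=\int_1^\infty\xi^{-s}\,\mathrm{d}P(\xi)$ with $\frac12p_0\leq P'\leq\frac32p_0$.

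Apply Lemma \ref{disc} to $P$. By partial summation, $\log\zeta-\log Z$ continues to $\Re s>1/2$, and is $O(\sqrt{\log(|t|+2)})$ in each smaller half-plane. So the system is admissible and has the same zeros as $Z$. The zeros of $F_j$ in this half-plane lie in its window, so they have $\gamma\geq t_j$ and $\beta\leq1-\eta(t_j)$. Hence $\eta$ is a zero-free region and \eqref{count} holds. From (i) and (ii) we also get $\sum_{t_\rho>T}1/t_\rho\ll T^{-\delta}$.

\emph{The error term.} Take $x=x_n$ and $b\in(1/2,1-\eta_\infty)$ in Lemma \ref{expl}. The zeros from earlier sets $\mathcal J_{n'}$ contribute $O(x^{-\eta(x_{n-1})})$ to $R_b(x)$. Those from later sets contribute $O(e^{-\delta x})$. By (iii) and \eqref{om}, these quantities and $x^{b-1}L^2$ are $o(S_n)$.

Let $j\in\mathcal J_n$. As $\ell_j\leq L$, the zeros of $F_j$ other than the main ones contribute
\[
\ll x^{-\epsilon_j}T_j^{-1}\sqrt{D_j}\sum_{v\geq0}e^{-v}(2+v)^3 .
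\]
Since $D_j\to\infty$, these also total $o(S_n)$. Each main zero has $x^\rho=ix^{1-\epsilon_j}$ and $\rho\sim iT_j$, with $T_j\leq3\sqrt x$. So
\[
\int_x^{x+1}\frac{\xi^\rho}\rho\,\mathrm{d}\xi\sim\frac{x^{1-\epsilon_j}}{T_j}.
\]
Thus $R_b(x)\ll S_n$, and the left side of \eqref{ef} is at most $-cxS_n$ for some $c>0$. As $\psi$ is monotone, $\Delta_3(x)\gg S_n$. Lemma \ref{expl} transfers this to $\Delta_1$ and $\Delta_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optthm}]
For large $t$, \eqref{wide} gives $\log D(\eta(t),t)\asymp u\alpha(t)\gg\log u$. So we can fix $Q$ and $\delta$ with $u^{2/Q}\leq D(\eta(t),t)\leq t^{1-2\delta}$ for large $t$. Fix also a small $c>0$.

Since $\eta(t)>\eta_\infty$ for all $t$, \eqref{om} shows that any fixed finite set of blocks contributes $o(e^{-\omega})$ to $E(x)$. The blocks meeting $(x^c,\infty)$ lie in $(x^{c/e},\infty)$, so they contribute $O(x^{-\eta_\infty-c\delta/e})=o(e^{-\omega})$.

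Choose $x_n$ to increase rapidly, and let $\mathcal J_n$ index the blocks contained in $(\exp(x_{n-1}),x_n^c]$. In each of them pick $t_j$ with $g_{x_n}(t_j)$ at least half of its supremum, and put $D_j=D(\epsilon_j,t_j)$. Then $S_n\geq E(x_n)/4$, and (iii) holds. Condition (i) holds because the $t_j$ lie in distinct blocks. Condition (ii) holds for small $c$, because $l_j\ll u_j\epsilon_j^{B-1}\leq u_j\leq c\log x_n$.

It remains to deduce \eqref{dens} from \eqref{count}. For an index $j$ in that sum, let
\[
d_j=ua(y)-u_j\alpha_j=(u-u_j)a(y)+u_j(a(y)-\alpha_j).
\]
Both summands are non-negative, and $D_j\leq D(y,t)e^{-d_j}$. As $a(y)/y$ is non-decreasing,
\[
l_j(y-\epsilon_j)\ll u_j\alpha_j(y-\epsilon_j)/\epsilon_j\leq u_j(a(y)-\alpha_j)\leq d_j .
\]
Suppose that $t_i<t_j$ and $d_i,d_j\leq d$. Then $(u_j-u_i)\alpha_i\leq d$ and $u_i(\alpha_i-\alpha_j)\leq d$. Also $\log(u_j/u_i)\ll d$, since $u_i\alpha_i\gg1$. By \eqref{lam}, $\lambda(t_j)-\lambda(t_i)\ll d$. So only $O(1+d)$ indices have $d_j\leq d$, and
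\[
N(1-y,t)\ll D(y,t)\sum_je^{-d_j}(1+d_j)^3\ll D(y,t).\qedhere
\]
\end{proof}

\begin{proof}[Proof that Corollary \ref{johcor} is sharp]
Take $\eta(t)=\sup_{m\geq2}(1/m!-e^{-m!}u)$. It tends to $0$ and is $\gg(\log u)^{-2}$ for large $u$, so Theorem \ref{optthm} applies.

Let $L=e^{m!}$ with $m$ large. Then $\omega=L/m!$ and $K\to\infty$. Moreover $\eta(t)=(\omega-u)/L$ for $v_0/2\leq u/\omega\leq(1+v_0)/2$, where $v_0=1/(B+1)$. In this range $\mathrm{d}\lambda/\mathrm{d}u\asymp K/\omega$. So the interval $|u-v_0\omega|\leq\omega/\sqrt K$ meets $\gg\sqrt K$ blocks, and on it $g_x(t)\asymp e^{-\omega+K}\omega^C$. Hence $E(x)\gg e^{-\omega+K}K^{1/2}\omega^C$. The $x_n$ in the preceding proof may be chosen among these values of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Sufficiency follows from Theorem \ref{logfree}, as $\nu(t^4)\gg1/\log t$.

Conversely, put $G(u)=\eta(e^u)$ and suppose that $UG(U)\to\infty$ along a sequence of $U$. By our hypotheses, $G$ is positive and eventually strictly decreasing. For large $U$ in the sequence, $\log G$ falls by at most $\log U$ on $[U/2,U]$. So this interval contains a point $u$ with $0<-G'(u)/G(u)\leq2(\log U)/U$.

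Put $t=e^u$ and $L=-1/G'(u)$. Then $\eta(t)u$ and $\eta(t)L$ both tend to infinity. By convexity and \eqref{om}, the point $t$ minimises $f_x$ once $U$ is large. In particular, $u\leq\omega-\eta_\infty L=o(L)$.

Choose a rapidly increasing sequence $(t_n,x_n)$ of such pairs, with $\eta(t_n)\log t_n\geq n^2$ and $\eta(t_n)\log x_n\geq n^2$. Proposition \ref{cons} applies with $\mathcal J_n=\{n\}$, $D_n=2^n$, $Q=1$ and $\delta=1/4$. It gives an admissible system with zero-free region $\eta$ and $\Delta_i(x_n)\gg2^ne^{-\omega(x_n)}$.
\end{proof}

\end{document}
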